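\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\te}{\tilde{e}}

\title{\bf An identity between higher Lelong numbers and non-pluripolar masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Do and Vu which settled Chi Li's
conjecture on higher Lelong numbers and full Monge-Amp\`ere mass. The proof
replaces their inequalities by an identity.
\end{abstract}

\noindent
\textbf{\textit{Keywords:}} higher Lelong number, full Monge-Amp\`ere mass,
plurifine locality.

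\smallskip
\noindent
\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32U25.

\section{Introduction}

We work in $\C^n$ with $n\ge 2$, and write $t:=\log\|z\|$ and
$\ddc:=\frac{i}{\pi}\partial\bar\partial$, so that $(\ddc t)^n$ is the Dirac mass
at the origin. A plurisubharmonic (psh) function $\psi$ which is defined near $0$
and locally bounded away from $0$ has \emph{higher Lelong numbers}
$$e_k(\psi):=\int_{\{0\}}(\ddc\psi)^k\wedge(\ddc t)^{n-k},\qquad 0\le k\le n.$$
Thus $e_0(\psi)=1$, while $e_1(\psi)$ is the usual Lelong number and $e_n(\psi)$
is the residual Monge-Amp\`ere mass.

Demailly conjectured that $e_n(\psi)$ is the limit of the residual masses of the
approximations of $\psi$ built from multiplier ideals. Chi Li \cite{ChiLi}
disproved this by the following construction. (A counter-example to the weaker
zero mass conjecture of Guedj and Rashkovskii was given recently in
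\cite{LiXia}.) Let $\pi:\C^n\setminus\{0\}\to\P^{n-1}$ be the quotient map and
$\omega$ the Fubini-Study form, normalized by $\pi^*\omega=\ddc t$. Fix an
$\omega$-psh function $u$ on $\P^{n-1}$. Then $\pi^*u+t$ extends across $0$ as a
psh function, and
$$\varphi:=\max\{\pi^*u+t,\,2t\}$$
is psh on $\C^n$ and locally bounded away from $0$. The mass lost by the
non-pluripolar powers of $\ddc u+\omega$ is measured by
$$\te_k(u):=1-\int_{\P^{n-1}}\langle(\ddc u+\omega)^k\rangle\wedge\omega^{n-1-k},
\qquad 0\le k\le n-1,$$
and $u$ is said to have \emph{full Monge-Amp\`ere mass} when $\te_{n-1}(u)=0$.

Chi Li conjectured that the last condition is equivalent to $e_n(\varphi)=1$. Do
and Vu \cite[Theorem 1.1]{DoVu} proved the conjecture in the quantitative form
\begin{equation}\label{ine-DoVu}
\te_{k-1}(u)\le e_k(\varphi)-1\le C\,\te_{\min\{k,n-1\}}(u),\qquad 1\le k\le n,
\end{equation}
where $C$ does not depend on $u$. Our purpose is to give a simpler proof, which
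computes $e_k(\varphi)$ exactly.

\begin{theorem}\label{th-main}
For every $\omega$-psh function $u$ and every $1\le k\le n$, we have
\begin{equation}\label{eq-main}
e_k(\varphi)=1+\sum_{j=1}^{k-1}2^{k-1-j}\,\te_j(u).
\end{equation}
Consequently
\begin{equation}\label{ine-main}
\te_{k-1}(u)\le e_k(\varphi)-1\le(2^{k-1}-1)\,\te_{k-1}(u),
\end{equation}
the estimate \eqref{ine-DoVu} holds with $C=2^{n-1}-1$, and $u$ has full
Monge-Amp\`ere mass exactly when $e_n(\varphi)=1$.
\end{theorem}

Do and Vu also prove a version of \eqref{ine-DoVu} in which $2t$ is replaced by a
function that need not be radial \cite[Theorem 2.4]{DoVu}. It is contained in
Theorem \ref{th-general} below.

For $k=n$ and $u$ with analytic singularities, \eqref{eq-main} is due to Chi Li
\cite[Section 5]{ChiLi}, who obtained it from a recursion between intersection
numbers on blowups. His formula reads
$e_n(\varphi)=1+\sum_{p=0}^{n-2}(2^{n-1-p}-1)(\te_{p+1}(u)-\te_p(u))$ in our
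notation, which is \eqref{eq-main} after summation by parts. For general $u$, the
only earlier proof of \eqref{ine-DoVu} that we know is the one in \cite{DoVu}. It
transfers the problem to the blowup of $\P^n$ at a point, expands the
Monge-Amp\`ere operator of a maximum by B\l ocki's formula \cite{Blocki}, and
obtains each bound from a cohomological computation and the monotonicity theorem
for non-pluripolar products \cite{BEGZ,DDL,Vu,WN}.

None of these tools is needed here. The number $e_{k+1}(\varphi)-2e_k(\varphi)$ is
the mass at $0$ of
$$\ddc\big[(\varphi-2t)\,(\ddc\varphi)^k\wedge(\ddc t)^{n-1-k}\big].$$
Wherever the factor $\varphi-2t$ is non-zero, we have $\varphi=\pi^*u+t$, so the
remaining factors form the pull-back of a measure on $\P^{n-1}$. We can therefore
compute on each line through $0$ separately. The line $x\in\P^{n-1}$ contributes
$-1$ if $u(x)$ is finite, and $0$ otherwise. This is how the non-pluripolar mass
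appears, and it gives $e_{k+1}(\varphi)-2e_k(\varphi)=\te_k(u)-1$.

The ingredients are the plurifine locality of Bedford and Taylor \cite{BT87} and
Fubini's theorem. Both have been used in nearby problems. Andersson, Witt
Nystr\"om and Wulcan \cite{AWW} describe the limit of
$(\ddc\max\{\psi,v-s\})^k$ as $s\to\infty$ by means of non-pluripolar products,
for smooth $v$ and under an energy condition on $\psi$. Long Li \cite{LongLi} and
He, Li and Xu \cite{HLX} estimate residual masses of circle-invariant functions by
integrating along the Hopf fibration. We do not use the results of these papers.

Section \ref{sec-proof} contains the proofs. In Section \ref{sec-examples} we check
that the constants in \eqref{ine-main} are optimal.

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

We begin with the classical facts that will be used. For psh functions
$\psi_1,\ldots,\psi_m$ on $\C^n$ which are locally bounded away from $0$, and
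$m\le n$, the rule $\ddc\psi\wedge S:=\ddc(\psi S)$ defines inductively a closed
positive current $\ddc\psi_1\wedge\cdots\wedge\ddc\psi_m$, which is symmetric in
the $\psi_j$ \cite[Chapter III, \S4]{Demailly}. For locally bounded psh functions
on any complex manifold, the same rule gives the Bedford-Taylor product. It is
continuous along decreasing sequences with locally bounded limits \cite{BT82}, and
it has the following property (\cite{BT87}, see also \cite[Section 1]{BEGZ}).

\medskip
\noindent
\emph{Locality.} Let $\psi_j,\psi_j'$ be locally bounded psh functions and let
$O=\{h>0\}$, where $h$ is quasi-psh. If $\psi_j=\psi'_j$ on $O$ for $1\le j\le m$,
then $\bigwedge_j\ddc\psi_j$ and $\bigwedge_j\ddc\psi_j'$ have the same
restriction to $O$.

\medskip
For $s>0$ and $0\le k\le n-1$, put
$$u_s:=\max\{u,-s\},\qquad R_s:=\ddc u_s+\omega,\qquad
\mu_{k,s}:=R_s^k\wedge\omega^{n-1-k}.$$
By the definition of the non-pluripolar product, the measure
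$\mu_k:=\langle(\ddc u+\omega)^k\rangle\wedge\omega^{n-1-k}$ is characterized by
\begin{equation}\label{eq-defmu}
\mu_k=\mu_{k,s}\ \text{ on }\{u>-s\}\text{ for every }s,\qquad
\mu_k(\{u=-\infty\})=0.
\end{equation}
Its total mass is $1-\te_k(u)$.

The first lemma is well known, and serves only to pass from \eqref{eq-main} to the
inequalities. We include a direct proof, which is the usual argument for the
comparison principle (cf.\ \cite{GZ}).

\begin{lemma}\label{le-order}
We have $0=\te_0(u)\le\te_1(u)\le\cdots\le\te_{n-1}(u)$.
\end{lemma}

\begin{proof}
The equality holds because $\mu_0=\omega^{n-1}$. Let $0\le k\le n-2$ and
$T:=R_{s+1}^k\wedge\omega^{n-2-k}$. By Stokes' theorem, $R_s\wedge T$ and
$\omega\wedge T$ have the same total mass. They coincide on the open set
$\{u<-s\}$, hence they give the same mass to its complement. Locality and
\eqref{eq-defmu} now yield
$$\mu_{k+1}(\{u>-s\})\le\int_{\{u\ge-s\}}R_s\wedge T
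=\int_{\{u\ge-s\}}\omega\wedge T=\mu_k(\{u\ge-s\}).$$
It remains to let $s\to\infty$.
\end{proof}

The second lemma is Fubini's theorem for the map $\pi$.

\begin{lemma}\label{le-fubini}
Let $f$ be a smooth function on $\R$ such that $f'$ has compact support, and let
$h$ be a locally bounded Borel function on $\P^{n-1}\times\R$. For
$0\le k\le n-1$ and $s>0$, we have
\begin{multline*}
\int_{\C^n\setminus\{0\}}h(\pi,t)\,\ddc f(t)\wedge
\big(\ddc(\pi^*u_s+t)\big)^k\wedge(\ddc t)^{n-1-k}\\
=\int_{\P^{n-1}}\Big(\int_\R h(x,\tau)f''(\tau)\,d\tau\Big)\,d\mu_{k,s}(x).
\end{multline*}
\end{lemma}

\begin{proof}
This is an equality between two signed measures with compact support on
$\P^{n-1}\times\R$. So we may suppose that $h$ is continuous and supported over a
small coordinate ball of $\P^{n-1}$. On that ball $u_s$ is a decreasing limit of
smooth $\omega$-psh functions, and both sides are continuous along such a
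sequence. We may therefore suppose that $u_s$ is smooth. Then
$(\ddc(\pi^*u_s+t))^k\wedge(\ddc t)^{n-1-k}$ is the pull-back of the top degree
form $\mu_{k,s}$, and we integrate first along the fibers of $\pi$. On the fiber
$\{e^{\tau+i\theta}\xi\}$, where $\|\xi\|=1$, the form $\ddc f(t)$ restricts to
$\frac{1}{2\pi}f''(\tau)\,d\tau\wedge d\theta$. This gives the formula.
\end{proof}

We now state the general result. For a psh function $v$ on $\C^n$ which is locally
bounded away from $0$, and for $a>0$, put
$$\varphi_v:=\max\{\pi^*u+t,\,v+t\},\qquad
Q_k(a):=a\sum_{j=1}^{k-1}(1+a)^{k-1-j}\,\te_j(u).$$
By Lemma \ref{le-order}, for $1\le k\le n$,
\begin{equation}\label{ine-Q}
a\,\te_{k-1}(u)\le Q_k(a)\le\big((1+a)^{k-1}-1\big)\,\te_{k-1}(u).
\end{equation}

\begin{theorem}\label{th-general}
Let $\lambda,\gamma>0$ be such that $v\le\lambda t+O(1)$ near $0$ and
$v\le\gamma t+O(1)$ near infinity. Then
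$$Q_k(\lambda)\le e_k(\varphi_v)-1\le Q_k(\gamma),\qquad 1\le k\le n.$$
\end{theorem}

In \cite[Theorem 2.4]{DoVu}, the function $v-\frac12\log(1+\|z\|^2)$ is quasi-psh
on $\P^n$, hence bounded above, and $\lambda$ is the Lelong number of $v$ at $0$.
One can then take $\gamma=1$, and that theorem follows with $C=2^{n-1}-1$ by
\eqref{ine-Q} and Lemma \ref{le-order}. We treat first the case $v=at$, which is
all that Theorem \ref{th-main} requires.

\bigskip
\noindent
\textbf{The radial case.}
Fix $a>0$ and $0\le k\le n-1$. Write $y^+:=\max\{y,0\}$, and put
$$\psi:=\varphi_{at}=(1+a)t+(\pi^*u-at)^+,\qquad
S:=(\ddc\psi)^k\wedge(\ddc t)^{n-1-k}.$$
Choose a smooth function $f:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$, and set $f(-\infty):=1$. The test functions $\chi_s:=f(t+s)$ are
equal to $1$ near $0$, and their supports shrink to $\{0\}$ as $s\to\infty$. Hence
$$I_s:=\int_{\C^n}\chi_s\,\big(\ddc\psi\wedge S-(1+a)\,\ddc t\wedge S\big)
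\ \longrightarrow\ e_{k+1}(\psi)-(1+a)\,e_k(\psi).$$
By the definition of the two products,
$$I_s=\int_{\C^n\setminus\{0\}}(\pi^*u-at)^+\,\ddc\chi_s\wedge S.$$
Only the part of the open set $\{t>-s\}$ where $\pi^*u-at>0$ contributes to this
integral. There we have $\pi^*u>-as$, and so $\psi=\pi^*u_{as}+t$. By locality we
may replace $\psi$ by $\pi^*u_{as}+t$ in $S$, and Lemma \ref{le-fubini} gives
\begin{align*}
I_s&=\int_{\P^{n-1}}\Big(\int_\R\big(u(x)-a\tau\big)^+f''(\tau+s)\,d\tau\Big)
\,d\mu_{k,as}(x)\\
&=a\int_{\P^{n-1}}\big(f(s+u/a)-1\big)\,d\mu_{k,as}.
\end{align*}
Indeed, the inner integral equals $a\int_{-\infty}^{u(x)/a}f'(\tau+s)\,d\tau$ when
$u(x)$ is finite, and is zero otherwise. The last integrand vanishes on
$\{u\le-as\}$, so by \eqref{eq-defmu} we may replace $\mu_{k,as}$ by $\mu_k$. This
integrand is uniformly bounded, and tends to $-1$ as $s\to\infty$ wherever $u$ is
finite, hence $\mu_k$-almost everywhere. Thus $I_s\to-a(1-\te_k(u))$. Comparing
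the two limits, we obtain
$$e_{k+1}(\psi)-1=(1+a)\big(e_k(\psi)-1\big)+a\,\te_k(u).$$
Since $e_0(\psi)=1$ and $\te_0(u)=0$, induction on $k$ gives
\begin{equation}\label{eq-radial}
e_k(\varphi_{at})=1+Q_k(a),\qquad 1\le k\le n.
\end{equation}

For $a=1$ this is \eqref{eq-main}. Then \eqref{ine-Q} gives \eqref{ine-main}, which
implies \eqref{ine-DoVu} by Lemma \ref{le-order}. The case $k=n$ of
\eqref{ine-main} shows that $e_n(\varphi)=1$ if and only if $\te_{n-1}(u)=0$.
Theorem \ref{th-main} is proved. \qed

\bigskip
\noindent
\textbf{The lower bound in Theorem \ref{th-general}.}
For general $v$ we need one more classical fact, Demailly's comparison theorem
(\cite[Chapter III, \S7]{Demailly}, see also \cite[Lemma 4.1]{ACCH}). It says that
for psh functions $\psi,\psi'$ locally bounded away from $0$,
\begin{equation}\label{ine-comparison}
\psi\le\psi'+O(1)\ \text{ near }0\quad\Longrightarrow\quad
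e_k(\psi)\ge e_k(\psi').
\end{equation}
As in \cite{DoVu}, we apply it to $\varphi_v\le\varphi_{\lambda t}+O(1)$. Together
with \eqref{eq-radial}, this gives $e_k(\varphi_v)\ge1+Q_k(\lambda)$.

\bigskip
\noindent
\textbf{The upper bound in Theorem \ref{th-general}.}
We combine a dilation with the standard gluing argument for comparing masses of
functions of logarithmic growth (cf.\ \cite{Taylor}). Fix $a>\gamma$. By
\eqref{ine-comparison}, adding a constant to $v$ does not change $e_k(\varphi_v)$,
so we may assume that $v>at$ on $\{1\le\|z\|\le2\}$. The formulas
$$w:=v\ \text{ on }\{\|z\|<2\},\qquad w:=\max\{v,at\}\ \text{ on }\{\|z\|>1\}$$
then define a psh function on $\C^n$. Since $a>\gamma$, there is a ball
$\B_r=\{\|z\|<r\}$ such that $w=at$ outside a compact subset of $\B_r$. Write
$M(\psi):=(\ddc\psi)^k\wedge(\ddc t)^{n-k}$. For every $s>0$, we have
$$e_k(\varphi_v)=e_k(\varphi_{w-as})\le\int_{\B_r}M(\varphi_{w-as})
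=\int_{\B_r}M(\varphi_{at-as})=\int_{\B_{re^{-s}}}M(\varphi_{at}).$$
The first equality comes from \eqref{ine-comparison}. For the second,
$\varphi_{w-as}$ and $\varphi_{at-as}$ agree outside a compact subset of $\B_r$,
so the two measures differ by $\ddc$ of a current with compact support in $\B_r$.
The third is a change of variables, because
$\varphi_{at-as}(z)=\varphi_{at}(e^{-s}z)+s$ and $\ddc t$ is invariant under
dilations. Letting $s\to\infty$ and using \eqref{eq-radial}, we get
$$e_k(\varphi_v)\le e_k(\varphi_{at})=1+Q_k(a).$$
As $Q_k$ is a polynomial, we can let $a$ decrease to $\gamma$. This proves Theorem
\ref{th-general}. \qed

\section{Quasi-psh functions attaining the bounds}\label{sec-examples}

Let $1\le p\le n-1$, and consider the $\omega$-psh function
$$u:=\tfrac12\log\big(|z_1|^2+\cdots+|z_p|^2\big)-\log\|z\|.$$
It is smooth outside a linear subspace $L\subset\P^{n-1}$ of codimension $p$. On
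the complement of $L$, the form $\ddc u+\omega$ is pulled back from $\P^{p-1}$, so
$\te_j(u)=1$ for $j\ge p$. For $j<p$, the classical product $(\ddc u+\omega)^j$ is
defined \cite[Chapter III, \S4]{Demailly} and has mass $1$. Being a closed positive
$(j,j)$-current, it has no mass on $L$, so $\te_j(u)=0$. Formula \eqref{eq-main}
therefore gives
$$e_k(\varphi)=2^{(k-p)^+}.$$
This agrees with the mixed multiplicities of the ideal
$(z_1,\ldots,z_p,z_{p+1}^2,\ldots,z_n^2)$, which defines the singularity of
$\varphi$.

For $2\le k\le n$, the choice $p=k-1$ gives equality on the left of
\eqref{ine-main}, and the choice $p=1$ gives equality on the right. In both cases
$\te_{k-1}(u)=1$, so neither constant can be improved.

\end{document}
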